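\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notations}[theorem]{Notations}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Nb}{\overline{N}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\trop}{trop}

\title{Compact quotients of toric varieties by free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

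\begin{document}
\begin{abstract}
For every $r\geqslant 1$, we construct a smooth toric threefold, locally of finite type, on which the free group of rank $r$ acts freely, properly and cocompactly. The construction works over $\C$ and over every complete non-archimedean field. In dimension at most $2$, any such action by automorphisms of the torus is by a virtually solvable group.

Over $\C$, the quotient contains a Zariski open subset which is a complete affine manifold with fundamental group $\Z^3\rtimes F_r$. Hence the analogue of Auslander's conjecture fails when a normal crossing divisor is allowed at infinity. More generally, every Margulis spacetime with integral linear holonomy and without parabolic elements gives rise to a toroidal compactification.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

This paper is about the groups which uniformize compact analytic spaces by toric varieties. Let $K$ be $\C$ or a complete non-archimedean field and let $T=\Gm^n$ be a split torus over $K$. Its automorphism group as a variety is $\Aut(T)=T(K)\rtimes \mathrm{GL}_n(\Z)$. Given a subgroup $\Gamma$ of $\Aut(T)$, we look for a toric variety $Y\supseteq T$, in general with an infinite fan, such that $\Gamma$ acts properly and cocompactly on $Y^{\an}$. We then call $Y^{\an}/\Gamma$ a \emph{toroidal compactification} of $T^{\an}/\Gamma$.

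The first examples are the Tate curve, the totally degenerate abelian varieties of \cite{Mum72} and the Hopf manifolds. Kodaira surfaces provide others, over $\C$ as well as over $p$-adic fields (see \cite{Uen87} and \cite[\S3]{PZ26}). Using open subsets of toric varieties, one also obtains Inoue surfaces \cite[4.3]{Oda88} and the manifolds of Tsuchihashi \cite{Tsu87} and Sankaran \cite{San89}. In all these examples, the group is virtually solvable. Larger groups occur for Tsuchihashi's cusps \cite{Tsu83}, but there the quotient is not compact.

One reason to expect solvability comes from affine geometry. If $K=\C$ and $\Gamma$ acts freely and properly, then $T^{\an}/\Gamma$ is a \emph{complete affine manifold}: it is the quotient of $\C^n$ by a group of affine transformations. Auslander's conjecture \cite{Aus64} predicts that a compact complete affine manifold has a virtually solvable fundamental group. Milnor \cite{Mil77} asked whether compactness is needed. In real dimension $3$, the situation is as follows \cite{FG83,Mar83,Dru92,Mes07}.

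\begin{theorem*}(Fried, Goldman, Margulis, Drumm, Mess) A finitely generated torsion-free group which acts properly and affinely on $\R^3$ is virtually solvable or virtually free, and it is virtually solvable if the action is cocompact. Every free group of finite rank admits a proper affine action on $\R^3$.
\end{theorem*}

The quotients of $\R^3$ by non-abelian free groups are called \emph{Margulis spacetimes}. In complex geometry, there is a natural condition between compactness and no hypothesis at all, namely being Zariski open in a compact manifold. This leads to two questions.
\begin{enumerate}
\item If $T^{\an}/\Gamma$ has a toroidal compactification, is $\Gamma$ virtually solvable?
\item Let $D$ be a normal crossing divisor in a compact complex manifold $X$. Assume that $X\setminus D$ is a complete affine manifold whose flat connection extends holomorphically to $T_X(-\log D)$. Is $\pi_1(X\setminus D)$ virtually solvable?
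\end{enumerate}
When $D$ is empty, the second question is Auslander's conjecture for complex affine manifolds. We do not know of a place where the two questions are stated as conjectures, and our results say nothing about the case where $D$ is empty. Our main result answers both questions in the negative. Let $F_r$ denote the free group of rank $r$.

\begin{theorem*}(Theorem \ref{main}) Let $r\geqslant 1$. There are a smooth toric threefold $Y$ over $K$ and a subgroup $\Gamma\simeq F_r$ of $\Aut(\Gm^3)$ which acts freely, properly and cocompactly on $Y^{\an}$. Let $X$ be the quotient and let $D$ be the image of the toric boundary.
\begin{enumerate}
\item The divisor $D$ has simple normal crossings, the bundle $T_X(-\log D)$ is flat and $K_X+D$ is trivial. The dual complex of $D$ is a closed orientable surface of genus $r$.
\item If $K=\C$, then $X$ is a compact Oka manifold with fundamental group $F_r$, and $X\setminus D$ is a complete affine manifold with fundamental group $\Z^3\rtimes F_r$.
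\item If $K$ is non-archimedean, then $X$ is smooth and proper, and its underlying topological space is aspherical with fundamental group $F_r$.
\end{enumerate}
\end{theorem*}

The dimension is the smallest possible for the first question (see Proposition \ref{surfaces}). The first assertion contrasts with the projective case, where a two-dimensional dual complex of a log Calabi--Yau threefold is a finite quotient of a sphere \cite{KX16}. Compact complex threefolds with free fundamental group have long been known from Schottky groups acting on domains of $\mathbb{P}^3$ \cite{Kat85,Nor86}. What is new here is that the universal cover is a toric variety.

The proof rests on a criterion in real affine geometry. Taking absolute values, the group $\Gamma$ acts affinely on $\R^n$, and therefore on the closed ball obtained by adding the sphere of directions.

\begin{theorem*}(Theorem \ref{criterion}) Assume that $\Gamma$ is torsion-free and that it acts properly and cocompactly on the union of $\R^n$ with an open subset of the sphere of directions. Then $T^{\an}/\Gamma$ has a smooth toroidal compactification.
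\end{theorem*}

The use of invariant fans, and of a manifold with corners to test properness, goes back to \cite{Mum72,AMRT,Oda88}. The compactification of Margulis spacetimes by a domain of the sphere of directions is due to Choi and Goldman \cite{CG17}; see also Danciger, Gu\'eritaud and Kassel \cite{DGK16}. Their theorem shows that our criterion applies to every Margulis spacetime with integral linear holonomy and no parabolic elements (see Corollary \ref{all margulis}). For the main theorem, we check the hypothesis of the criterion directly. That argument uses Margulis's choice of signs for the translation parts \cite{Mar83} and a ping-pong with the half-planes that appear in \cite{Dru92} and \cite{CG17}.

\section{Preliminaries}

Throughout, $K$ is either $\C$ or a field which is \textbf{complete} for a \textbf{non-trivial} non-archimedean absolute value. In the second case, analytic spaces are those of \cite{Ber90}, and \emph{proper} means compact, separated and without boundary. We fix $q\in K$ with $0<|q|<1$ and write $v(z)=\log|z|/\log|q|$.

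Let a discrete group $\Gamma$ act on a locally compact Hausdorff space. The action is \emph{proper} if every compact subset meets only finitely many of its translates, counted by elements of $\Gamma$. It is \emph{cocompact} if the translates of some compact subset cover the space. Both properties pass in both directions along a proper surjective equivariant map. A proper action of a torsion-free group is free.

\subsection{Toric varieties}

Let $N$ be a lattice of rank $n$, let $M$ be its dual and let $T=N\otimes \Gm$. A \emph{cone} is a strictly convex rational polyhedral cone in $N_\R$. \textbf{Fans are allowed to be infinite.} The support of a fan $\Sigma$ is denoted by $|\Sigma|$. A fan is \emph{smooth} if each of its cones is generated by part of a basis of $N$.

We recall some standard facts (see \cite[1.2, 1.3]{Oda88} and \cite[\S3]{Pay09}). A fan $\Sigma$ defines a separated scheme $Y_\Sigma$, locally of finite type over $K$, with affine charts $Y_\sigma$ for $\sigma\in\Sigma$. It also defines a locally compact Hausdorff space $N_\Sigma$, with open charts
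$$N_\sigma=\Hom(\sigma^\vee\cap M,\R\cup\{+\infty\}),$$
which contains $N_\R$ as a dense open subset. Applying $v$ to the characters of $T$ gives a continuous, proper and surjective map
$$\trop\colon Y_\Sigma^{\an}\to N_\Sigma.$$
If $\sigma$ is generated by the first $d$ vectors of a basis of $N$, then
$$Y_\sigma=\mathbb{A}^d\times\Gm^{n-d},\qquad N_\sigma=(\R\cup\{+\infty\})^d\times\R^{n-d},$$
and $\trop$ is given by $v$ on each coordinate.

An element $\gamma=(t,g)$ of $\Aut(T)=T(K)\rtimes\mathrm{GL}(N)$ acts on $N_\R$ by $x\mapsto gx+\trop(t)$. We call $g$ its \emph{linear part}. The group $\Aut(T)$ acts on cones and fans through linear parts. If $\gamma$ preserves $\Sigma$, it acts on $Y_\Sigma$ and on $N_\Sigma$, and $\trop$ is equivariant.

\subsection{The sphere of directions}

Let
$$\Nb=\big((N_\R\times\R_{\geqslant 0})\setminus\{0\}\big)/\R_{>0}.$$
This is a closed ball. Its interior is $N_\R$ and its boundary is the sphere $S=(N_\R\setminus\{0\})/\R_{>0}$. If $C\subseteq N_\R$ is stable under positive homotheties, we denote by $S(C)$ the image of $C\setminus\{0\}$ in $S$. Affine automorphisms of $N_\R$ extend to homeomorphisms of $\Nb$, which act on $S$ through their linear parts.

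\begin{definition} Let $\Gamma$ be a subgroup of $\Aut(T)$. A \emph{boundary domain} for $\Gamma$ is a $\Gamma$-stable open subset $\Omega$ of $S$ such that $\Gamma$ acts properly and cocompactly on $N_\R\cup\Omega$.
\end{definition}

In general the identity of $N_\R$ does not extend to a map between $N_\R\cup\Omega$ and $N_\Sigma$, in either direction. We will compare the two spaces with the following lemma.

\begin{lemma}\label{comparison} Let $\Gamma$ act on two locally compact Hausdorff spaces $E_1$ and $E_2$ which contain the same $\Gamma$-space $E$ as a dense open subset. Assume that a subset of $E$ is relatively compact in $E_1$ if and only if it is relatively compact in $E_2$. If the action on $E_1$ is proper and cocompact, then so is the action on $E_2$.
\end{lemma}
\begin{proof}
Let $C$ be a compact subset of $E_2$, let $V$ be a relatively compact open neighborhood of $C$ and let $A=V\cap E$. If $\gamma C$ meets $C$, the open set $\gamma V\cap V$ is non-empty. It therefore meets $E$, so that $\gamma A$ meets $A$. Since $A$ is relatively compact in $E_1$, this happens for finitely many $\gamma$. Thus, the action on $E_2$ is proper.

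Since the action on $E_1$ is cocompact, there is a subset $B$ of $E$, relatively compact in $E_1$, such that $\Gamma B=E$. Its closure $\overline{B}$ in $E_2$ is compact. By properness, the set $\Gamma\overline{B}$ is closed in $E_2$. It is also dense, and hence equal to $E_2$.
\end{proof}

\section{Toroidal compactifications}

\subsection{The criterion}

\begin{theorem}\label{criterion} Let $\Gamma$ be a torsion-free subgroup of $\Aut(T)$ and let $\Omega$ be a boundary domain for $\Gamma$. There is a smooth $\Gamma$-stable fan $\Sigma$ with $S(|\Sigma|)=\Omega$ and with the following properties.
\begin{enumerate}
\item The group $\Gamma$ acts freely, properly and cocompactly on $Y_\Sigma^{\an}$. The quotient $X$ is a smooth proper analytic space.
\item The complement $D$ of $T^{\an}/\Gamma$ in $X$ is a simple normal crossing divisor. Its components are complete toric varieties and its dual complex is homeomorphic to $\Omega/\Gamma$.
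\item The bundle $T_X(-\log D)$ is the flat bundle associated with the representation $\Gamma\to\mathrm{GL}(N)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\Sigma$ be the fan given by Lemma \ref{fan} below. It has finitely many orbits and $\Gamma$ acts properly on $\Omega$. Hence, a compact subset of $\Omega$ meets $S(\sigma)$ for only finitely many $\sigma\in\Sigma$.

\textbf{Step 1:} We show that the following conditions on a subset $A$ of $N_\R$ are equivalent.
\begin{enumerate}
\item[(a)] It is relatively compact in $N_\R\cup\Omega$.
\item[(b)] It is contained in $B+(\sigma_1\cup\dots\cup\sigma_m)$ for a bounded set $B$ and some cones $\sigma_i\in\Sigma$.
\item[(c)] It is relatively compact in $N_\Sigma$.
\end{enumerate}

If $B$ is bounded, the closure of $B+\sigma$ in $\Nb$ meets $S$ inside $S(\sigma)$. Thus, (b) implies (a). Assume (a). The closure of $A$ in $\Nb$ meets $S$ in a compact subset of $\Omega$. Some neighborhood of this subset in $S$ is covered by finitely many sets $S(\sigma_i)$. The set $A\setminus\bigcup\sigma_i$ then has no limit point in $S$, so it is bounded. This gives (b).

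In a chart $N_\sigma$, the boxes $[-R,+\infty]^d\times[-R,R]^{n-d}$ are compact and their interiors cover $N_\sigma$. The trace of such a box on $N_\R$ is $[-R,R]^n+\sigma$. Therefore, (b) and (c) are equivalent.

\textbf{Step 2:} We prove (1). By Step 1 and Lemma \ref{comparison}, the action on $N_\Sigma$ is proper and cocompact. Since $\trop$ is proper and surjective, the same holds for the action on $Y_\Sigma^{\an}$. This action is free because $\Gamma$ is torsion-free.

The quotient $X$ is therefore a compact Hausdorff analytic space which is locally isomorphic to $Y_\Sigma^{\an}$. In particular, it is smooth and has no boundary. The preimage of its diagonal in $Y_\Sigma^{\an}\times Y_\Sigma^{\an}$ is the union of the graphs of the elements of $\Gamma$. These are disjoint closed subspaces and they form a locally finite family. Hence, $X$ is separated, and thus proper.

\textbf{Step 3:} We prove (2) and (3). Let $\rho$ be a ray of $\Sigma$ and let $D_\rho$ be the corresponding divisor of $Y_\Sigma$. The cones which contain $\rho$ are finite in number, and they cover a neighborhood of $S(\rho)$ since $\Omega$ is open. Thus, $D_\rho$ is a smooth complete toric variety.

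If $\gamma\neq 1$, then $\gamma\rho\neq\rho$ because $\Gamma$ acts freely on $\Omega$. By Lemma \ref{fan}, no cone contains both rays, so $D_\rho$ and $\gamma D_\rho$ are disjoint. Therefore, $D_\rho^{\an}$ maps isomorphically onto a component of $D$, and $D$ has simple normal crossings. Its strata correspond to the orbits of non-zero cones, which identifies its dual complex with $S(|\Sigma|)/\Gamma$.

Finally, the invariant vector fields of $T$ give an isomorphism between $N\otimes\mathcal{O}$ and the logarithmic tangent bundle of $Y_\Sigma$. The group $\Gamma$ acts on these vector fields through linear parts, which proves (3).
\end{proof}

\subsection{Invariant fans}

\begin{lemma}\label{fan} Let $\Gamma$ be a group acting linearly on $N$. Let $\Omega$ be a $\Gamma$-stable open subset of $S$ on which $\Gamma$ acts freely, properly and cocompactly. Then there is a smooth $\Gamma$-stable fan $\Sigma$ with finitely many orbits such that $S(|\Sigma|)=\Omega$ and such that
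\begin{enumerate}
\item[$(*)$] no cone of $\Sigma$ has two distinct rays in the same orbit.
\end{enumerate}
\end{lemma}

This applies in the setting of Theorem \ref{criterion}, as $\Omega$ is closed in $N_\R\cup\Omega$.

\begin{proof}
If $\Omega$ is empty, take the zero fan. Assume that it is not. We say that a fan $\Sigma$ is \emph{admissible} if it is $\Gamma$-stable, has finitely many orbits and satisfies $S(|\Sigma|)\subseteq\Omega$. By properness, a cone of an admissible fan meets only finitely many other cones outside the origin. In a \emph{subdivision}, each cone is cut into finitely many cones. Two subdivisions of a fan have a common refinement, made of the pairwise intersections of their cones.

We will use the following extension procedure. Let $F$ be a subfan of $\Sigma$ and let $F'$ be a subdivision of $F$. Consider the cones $\sigma\in\Sigma\setminus F$ which meet $|F|$ outside the origin, by increasing dimension. Let $b_\sigma$ be the sum of the primitive generators of $\sigma$. Subdivide $\sigma$ into the cones $\tau+\R_{\geqslant0}b_\sigma$, where $\tau$ runs through the subdivision of its boundary which has already been built. The result is a subdivision of $\Sigma$ which contains $F'$ and does not change the cones that meet $|F|$ only at the origin. It is admissible if $\Sigma$, $F$ and $F'$ are.

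\textbf{Step 1:} Let $\Sigma$ be admissible and let $C$ be a cone contained in some $\sigma\in\Sigma$. We construct an admissible subdivision of $\Sigma$ in which $C$ is a union of cones.

Cut $\sigma$ and its faces by finitely many rational hyperplanes which define $C$, and extend this to a subdivision $\Sigma'$ of $\Sigma$. A cone $\tau\in\Sigma$ can be subdivided in $\gamma\Sigma'$ only if $S(\tau)$ meets $\gamma S(\sigma)$. For a given $\tau$, this holds for finitely many $\gamma$. Hence, the common refinement of all the $\gamma\Sigma'$ is a subdivision of $\Sigma$. It has the required properties.

\textbf{Step 2:} Let $\Sigma_1$ and $\Sigma_2$ be admissible. We construct an admissible fan with support $|\Sigma_1|\cup|\Sigma_2|$.

The cones $\sigma_1\cap\sigma_2$ with $\sigma_i\in\Sigma_i$ form finitely many orbits. By Step 1, after subdividing, we can assume that $A=|\Sigma_1|\cap|\Sigma_2|$ is the support of an admissible subfan $F_i$ of $\Sigma_i$ for $i=1,2$. Let $F'$ be the common refinement of $F_1$ and $F_2$. Using the extension procedure, we can assume that $F'$ is a subfan of both $\Sigma_1$ and $\Sigma_2$.

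Let $\sigma_i\in\Sigma_i$. The set $\sigma_i\cap A$ is a union of faces of $\sigma_i$ which belong to $F'$. Thus, $\sigma_1\cap\sigma_2$ is a union of common faces of $\sigma_1$ and $\sigma_2$. One of these faces contains a relative interior point of the convex set $\sigma_1\cap\sigma_2$, and is therefore equal to it. Hence, $\Sigma_1\cup\Sigma_2$ is an admissible fan.

\textbf{Step 3:} We construct an admissible fan with $S(|\Sigma|)=\Omega$. The action is free and proper, and rational directions are dense. Thus, each point of $\Omega$ has a neighborhood of the form $S(C)\subseteq\Omega$, with $C$ a cone, which is disjoint from its non-trivial translates. The faces of the translates of $C$ form an admissible fan. By cocompactness, finitely many such fans cover $\Omega$, and we conclude by Step 2.

\textbf{Step 4:} We make the fan smooth. Replace $\Sigma$ with its barycentric subdivision, whose cones are generated by $b_{\sigma_1},\dots,b_{\sigma_m}$ for chains $\sigma_1\subsetneq\dots\subsetneq\sigma_m$ of non-zero cones. This fan is admissible and simplicial. It satisfies $(*)$ because the members of a chain have distinct dimensions. Its maximal cones have dimension $n$ because $\Omega$ is open.

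We now follow \cite[2.6]{Ful93}. The \emph{multiplicity} of a maximal cone is the index in $N$ of the subgroup generated by its primitive generators $v_i$. Take a cone of largest multiplicity. If this multiplicity is not $1$, the cone contains a primitive vector $w=\sum t_iv_i$ with $0\leqslant t_i<1$. Let $\tau$ be the face which contains $w$ in its relative interior.

If a cone contains $\tau$ and $\gamma\tau$, then by $(*)$, the element $\gamma$ fixes the rays of $\tau$, so that $\gamma=1$. We can therefore perform the star subdivisions at all the translates of $w$ at once. The new fan is admissible and satisfies $(*)$. Each maximal cone containing a translate of $\tau$ has been replaced with cones of strictly smaller multiplicity. Since there are finitely many orbits, this process ends with a smooth fan.
\end{proof}

\section{Free groups}

\subsection{Hyperbolic automorphisms of a three-dimensional torus}

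\begin{notations}\label{notations} Let $N=\Sym^2\Z^2$. We see the elements of $N_\R$ as quadratic polynomials in the standard basis of $\R^2$, and we let $Q$ be the discriminant. Let $r\geqslant1$ and let $h_1,\dots,h_r\in\mathrm{SL}_2(\Z)$ be matrices of trace greater than $2$ whose $2r$ eigenlines are distinct (see Example \ref{example}).
\begin{itemize}
\item We let $\mathcal{S}=\{h_1^{\pm1},\dots,h_r^{\pm1}\}$.
\item For $s=h_i$, we choose an expanding eigenvector $u_s$ and a contracting eigenvector $v_s$ in $\R^2$ such that
$$\det(u_s,v_s)>0\quad\text{and}\quad u_sv_s\in N.$$
This is possible since $u_sv_s$ spans the fixed line of $\Sym^2s$, which is rational. We set $u_{s^{-1}}=v_s$ and $v_{s^{-1}}=-u_s$, so that both conditions hold for all $s\in\mathcal{S}$.
\item We let $(a_s,b_s,c_s)$ be the coordinates on $N_\R$ in the basis $(u_s^2,u_sv_s,v_s^2)$.
\item We let $\gamma_s=(u_sv_s\otimes q,\Sym^2s)\in\Aut(T)$. We have $\gamma_{s^{-1}}=\gamma_s^{-1}$.
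\item We let $\Lambda_s=S(\{c_s=0,\ b_s\geqslant0\})$, which is a closed half of a great circle.
\end{itemize}
\end{notations}

With these notations, $\Lambda_{s^{-1}}=S(\{a_s=0,\ b_s\leqslant 0\})$. Moreover, there are a real number $\lambda_s>1$ and an integer $d_s=Q(u_sv_s)\geqslant1$ such that, in the coordinates attached to $s$,
\begin{equation}\label{formulas}
\gamma_s^k(a,b,c)=(\lambda_s^ka,\ b+k,\ \lambda_s^{-k}c),\qquad Q(a,b,c)=d_s(b^2-4ac).
\end{equation}

\begin{lemma}\label{disjoint} The sets $\Lambda_s$ for $s\in\mathcal{S}$ are pairwise disjoint.
\end{lemma}
\begin{proof}
The set $\Lambda_s$ consists of the directions of the products $u_sw$ with $w\neq0$ and $\det(u_s,w)\geqslant0$. Let $s\neq s'$ and assume that $u_sw=u_{s'}w'\neq 0$. Since $u_s$ and $u_{s'}$ are not proportional, we have $w=cu_{s'}$ and $w'=cu_s$ for some $c\neq0$. Then $\det(u_s,w)$ and $\det(u_{s'},w')$ are opposite and non-zero. Thus, one of them is negative.
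\end{proof}

\begin{lemma}\label{north south} Let $H$ and $H'$ be neighborhoods in $\Nb$ of $\Lambda_s$ and $\Lambda_{s^{-1}}$ respectively. Then $\gamma_s^k(\Nb\setminus H')\subseteq H$ for all large $k$.
\end{lemma}
\begin{proof}
Let $k$ tend to infinity along a subsequence and let $z_k\in\Nb\setminus H'$. It suffices to show that every limit point of $\gamma_s^kz_k$ lies in $\Lambda_s$. Represent $z_k$ by a unit vector $(a_k,b_k,c_k,t_k)$ with $t_k\geqslant0$. We can assume that these vectors converge to some $(a,b,c,t)$. The corresponding point is not in $\Lambda_{s^{-1}}$, so that $a\neq0$, or $t>0$, or $b>0$. The point $\gamma_s^kz_k$ is represented by
$$(\lambda_s^ka_k,\ b_k+kt_k,\ \lambda_s^{-k}c_k,\ t_k).$$

If $a\neq0$, the first coordinate dominates the others and the limit is an endpoint of $\Lambda_s$. If $t>0$, the second coordinate tends to $+\infty$ while the last two are bounded. If $b>0$, then for large $k$ the second coordinate is at least $b/2$ and at least $kt_k$. In these last two cases, the second coordinate is positive and the last two are negligible with respect to it. Therefore, the limit lies in $\Lambda_s$.
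\end{proof}

\subsection{Construction of a boundary domain}

\begin{proposition}\label{schottky} Keep Notations \ref{notations}. For all large $k$, the elements $\gamma_{h_1}^k,\dots,\gamma_{h_r}^k$ freely generate a subgroup $\Gamma$ of $\Aut(T)$ which has a non-empty boundary domain.
\end{proposition}
\begin{proof}
\textbf{Step 1:} We choose the constants. Fix a Euclidean norm on $N_\R$. For $s\in\mathcal{S}$ and $\varepsilon>0$, consider the following conditions on $x\in N_\R$:
$$(\mathrm{E}_s)\quad |a_s(x)|>\varepsilon\|x\|,\qquad\qquad(\mathrm{N}_s)\quad b_s(x)>0\ \text{ and }\ Q(x)>0.$$
They are open and depend only on the direction of $x$.

Let $s'\neq s^{-1}$ and let $x$ be a vector whose direction lies in $\Lambda_{s'}$. If $a_s(x)=0$, then $b_s(x)>0$ by Lemma \ref{disjoint}, and $(\mathrm{N}_s)$ holds by \eqref{formulas}. By compactness, we can choose $\varepsilon$ such that every such $x$ satisfies $(\mathrm{E}_s)$ or $(\mathrm{N}_s)$, for all pairs $s'\neq s^{-1}$. Since $Q(u_{s'}^2)=0$, the vectors $\pm u_{s'}^2$ satisfy $(\mathrm{E}_s)$.

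We can now choose pairwise disjoint compact neighborhoods $H_s$ of the $\Lambda_s$ in $\Nb$ such that:
\begin{enumerate}
\item[(i)] every $x\in H_{s'}\cap N_\R$ has norm at least $1$ and satisfies $(\mathrm{E}_s)$ or $(\mathrm{N}_s)$ for each $s\neq (s')^{-1}$.
\end{enumerate}
Let $g_s=\gamma_s^k$. If $k$ is large enough, the following properties hold for all $s$:
\begin{enumerate}
\item[(ii)] the set $g_s(\Nb\setminus H_{s^{-1}})$ is contained in the interior of $H_s$;
\item[(iii)] if $\|x\|\geqslant1$ and $x$ satisfies $(\mathrm{E}_s)$, then $\|g_sx\|\geqslant2\|x\|$ and $g_sx$ satisfies $(\mathrm{E}_{s'})$ for each $s'\neq s^{-1}$.
\end{enumerate}
Indeed, (ii) follows from Lemma \ref{north south}. For (iii), formula \eqref{formulas} gives $g_sx=\lambda_s^ka_s(x)u_s^2+y$ with $\|y\|\leqslant Ck\|x\|$, where $C$ does not depend on $x$ or $k$. The first term has norm at least $\varepsilon\lambda_s^k\|u_s^2\|\,\|x\|$. Thus, uniformly in $x$, the ratio $\|g_sx\|/\|x\|$ tends to infinity and the direction of $g_sx$ approaches that of $\pm u_s^2$.

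\textbf{Step 2:} We define the limit set. If $w=s_1\cdots s_m$ is a reduced word in $\mathcal{S}$ with $m\geqslant1$, let
$$g_w=g_{s_1}\cdots g_{s_m},\qquad H_w=g_{s_1}\cdots g_{s_{m-1}}H_{s_m}.$$
Let $L_m$ be the union of the $H_w$ for $w$ of length $m$. By (ii), if the word $ws$ is reduced, then $H_{ws}$ lies in the interior of $H_w$. Hence, the compact set $L_{m+1}$ lies in the interior of $L_m$. Let $L=\bigcap_m L_m$. We have $g_sL_{m+1}\subseteq L_m$ for all $s$ and $m$, so $L$ is $\Gamma$-stable.

By (i), the origin lies outside $L_1$. By (ii), its image under $g_w$ lies in $H_{s_1}$. Thus $g_w\neq1$, and $\Gamma$ is freely generated by the $g_{h_i}$.

\textbf{Step 3:} We show that $\Gamma$ acts properly and cocompactly on $\Nb\setminus L$.

Let $z\notin L_m$ and let $w=s_1\cdots s_m$ be reduced. We claim that $g_wz\in H_{s_1}$. Otherwise, (ii) would give $g_{s_1}^{-1}g_wz\in H_{s_1^{-1}}$, which means that $z\in H_{w^{-1}}\subseteq L_m$. Applying the claim to the last $m$ letters, we see that a reduced word of length at least $2m$ maps $\Nb\setminus L_m$ into $L_m$. Every compact subset of $\Nb\setminus L$ is disjoint from some $L_m$, so the action is proper.

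Let now $z\notin L$. Take the least $m$ such that some translate $y$ of $z$ lies outside $L_m$, and assume that $m\geqslant3$. Then $y\in H_w$ for a reduced word $w=s_1\cdots s_{m-1}$. By minimality, the point $g_{s_1}^{-1}y$ lies in $H_{w'}$ for some reduced word $w'$ of length $m-1$. It also lies in $H_{s_2}$, so $w'$ begins with $s_2$. Thus, $s_1w'$ is reduced and $y\in H_{s_1w'}\subseteq L_m$, which is a contradiction. Hence, every orbit in $\Nb\setminus L$ meets $\Nb\setminus L_2$. The closure of this set is compact and disjoint from $L_3$, so the action is cocompact.

\textbf{Step 4:} We show that $L\subseteq S$. Assume that $x_0\in L\cap N_\R$. By K\"onig's lemma, there is an infinite reduced word $s_1s_2\cdots$ such that $x_0\in H_{s_1\cdots s_m}$ for all $m$. Let $x_m=g_{s_1\cdots s_m}^{-1}x_0$, so that
$$x_m\in H_{s_{m+1}}\cap N_\R\quad\text{and}\quad x_{m-1}=g_{s_m}x_m.$$

If $x_m$ satisfies $(\mathrm{E}_{s_m})$, applying (iii) $m$ times gives $\|x_0\|\geqslant2^m$. Therefore, by (i), the vector $x_m$ satisfies $(\mathrm{N}_{s_m})$ for all large $m$. For such $m$, we have $Q(x_m)>0$ and, by \eqref{formulas},
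$$Q(x_{m-1})-Q(x_m)=d_{s_m}\big(2k\,b_{s_m}(x_m)+k^2\big)\geqslant1.$$
A sequence of positive numbers cannot decrease by at least $1$ at each step. Hence $L\subseteq S$.

It follows that $\Nb\setminus L=N_\R\cup\Omega$ with $\Omega=S\setminus L$, and $\Omega$ is a boundary domain by Step 3. It is non-empty, since the connected space $S$ is not the union of the $2r$ disjoint non-empty closed sets $H_s\cap S$.
\end{proof}

\subsection{The quotient threefolds}

We can now prove the main result.

\begin{theorem}\label{main} Let $r\geqslant 1$. There are a smooth toric threefold $Y$ over $K$ and a subgroup $\Gamma\simeq F_r$ of $\Aut(\Gm^3)$ which acts freely, properly and cocompactly on $Y^{\an}$. The smooth proper space $X=Y^{\an}/\Gamma$ and the image $D$ of the toric boundary have the following properties.
\begin{enumerate}
\item The divisor $D$ has simple normal crossings, the bundle $T_X(-\log D)$ is flat and $K_X+D$ is trivial. The dual complex of $D$ is a closed orientable surface of genus $r$.
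\item If $K=\C$, then $X$ is an Oka manifold and $\pi_1(X)\simeq F_r$. Moreover, $X\setminus D$ is a complete affine manifold with fundamental group $\Z^3\rtimes F_r$, whose connection is the restriction of that of $T_X(-\log D)$.
\item If $K$ is non-archimedean, the underlying topological space of $X$ is aspherical with fundamental group $F_r$. If in addition $K$ is algebraically closed of characteristic $0$, the \'etale fundamental group of $X$ is the profinite completion of $F_r$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $\Gamma$ and $\Omega$ as in Proposition \ref{schottky}, and let $Y=Y_\Sigma$ be given by Theorem \ref{criterion}. Since $\Omega$ is open and non-empty, the maximal cones of $\Sigma$ have dimension $3$. Thus, $Y$ is covered by charts isomorphic to $\mathbb{A}^3$.

We first prove (1). The linear parts of $\Gamma$ lie in $\mathrm{SL}(N)$, so the determinant of $T_X(-\log D)$ is trivial. It remains to identify $\Omega/\Gamma$. This surface is the boundary of the compact orientable $3$-manifold $W=(N_\R\cup\Omega)/\Gamma$. The universal cover of $W$ is contractible, so $W$ is homotopy equivalent to a wedge of $r$ circles. By duality, $H^1(W,\partial W)\simeq H_2(W)=0$, and therefore $\partial W$ is connected. Its Euler characteristic is $2\chi(W)=2-2r$.

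We now prove (2). The manifold $Y^{\an}$ contains $\C^3$ as the complement of a divisor. It is therefore simply connected, and $\pi_1(X)\simeq\Gamma$. A complex manifold which is covered by Zariski open Oka subsets is Oka \cite{Kus21}, and the Oka property descends along coverings \cite[5.6]{For17}. Hence, $X$ is Oka.

The exponential map identifies $T^{\an}$ with $N_\C/N$, and the elements of $\Aut(T)$ lift to complex affine transformations of $N_\C$. The lifts of the elements of $\Gamma$ form an extension of $\Gamma$ by $N$, which splits since $\Gamma$ is free. This group acts freely and properly on $N_\C$ with quotient $X\setminus D$. The parallel vector fields are the invariant vector fields of $T$, which also define the flat structure of $T_X(-\log D)$.

We finally prove (3). Each chart $Y_\sigma^{\an}$ retracts by deformation onto a copy of $N_\sigma$ (see \cite[6.1]{Ber90}), so it is contractible. A finite intersection of charts is again a chart. By the nerve lemma, every finite union of charts is weakly contractible, and hence so is $Y^{\an}$. Since $Y^{\an}\to X$ is a Galois covering with group $\Gamma$, the first assertion follows.

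Assume that $K$ is algebraically closed of characteristic $0$. By \cite{Lut93}, finite \'etale covers of $(\mathbb{A}^3)^{\an}$ are algebraic, and therefore trivial. A finite \'etale cover of $Y^{\an}$ is thus trivial on every chart. As all the charts are connected and contain $T^{\an}$, a trivialization over $T^{\an}$ extends uniquely to each chart, and these extensions glue. Hence, finite \'etale covers of $X$ are equivalent to finite $\Gamma$-sets.
\end{proof}

\begin{example}\label{example} Let $h=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, let $U=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and let $h_j=U^jhU^{-j}$. The fixed points of $h_j$ on $\mathbb{P}^1(\R)$ are $j+\frac{1\pm\sqrt5}{2}$, so the eigenlines of $h_1,\dots,h_r$ are distinct. For the matrix $h$, we can take $u_hv_h=-e_1^2+e_1e_2+e_2^2$. In the basis $(e_1^2,e_1e_2,e_2^2)$ of $N$, the automorphisms $\gamma_h$ and $\upsilon=\Sym^2U$ are
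$$\gamma_h(x,y,z)=(q^{-1}x^4y^2z,\ qx^4y^3z^2,\ qxyz),\qquad\upsilon(x,y,z)=(xyz,\ yz^2,\ z).$$
For all large $k$, Theorem \ref{main} holds with the group generated by the $\upsilon^j\gamma_h^k\upsilon^{-j}$ for $1\leqslant j\leqslant r$. Neither the bound on $k$ nor the fan depends on $K$ or on $q$.
\end{example}

\subsection{General Margulis spacetimes}

The criterion is not limited to groups generated by large powers. Recall that an element of $\mathrm{SO}_0(2,1)$ is \emph{hyperbolic} if it has three distinct real eigenvalues.

\begin{corollary}\label{all margulis} Let $N$ be a lattice of rank $3$ endowed with a quadratic form $Q$ of signature $(2,1)$. Let $\Gamma\subseteq\Aut(T)$ be a free group of finite rank at least $2$, whose non-trivial elements have hyperbolic linear parts in $\mathrm{SO}_0(Q)$. Then $T^{\an}/\Gamma$ has a smooth toroidal compactification if and only if $\Gamma$ acts properly on $T^{\an}$.
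\end{corollary}
\begin{proof}
The condition is necessary by definition. Conversely, assume that it holds. Since $\trop\colon T^{\an}\to N_\R$ is proper and surjective, $\Gamma$ acts properly on $N_\R$. Thus, $N_\R/\Gamma$ is a Margulis spacetime without parabolic elements. For such a spacetime, the main theorem of \cite{CG17} provides a $\Gamma$-stable open subset $\Omega$ of $S$ such that $\Gamma$ acts properly on $N_\R\cup\Omega$, with quotient a compact handlebody. We conclude by Theorem \ref{criterion}.
\end{proof}

We do not treat groups with parabolic elements.

\subsection{The case of dimension at most \texorpdfstring{$2$}{2}}

\begin{proposition}\label{surfaces} Assume that $T$ has dimension at most $2$. A subgroup $\Gamma$ of $\Aut(T)$ which acts properly on $T^{\an}$ is virtually metabelian.
\end{proposition}
\begin{proof}
Replacing $\Gamma$ with a subgroup of finite index, we can assume that its group $G$ of linear parts is a torsion-free subgroup of $\mathrm{SL}(N)$. Let $\gamma\in\Gamma$ have linear part $g\neq1$. Then $\gamma$ has infinite order. Since the action on $N_\R$ is proper, $\gamma$ has no fixed point there, and $1$ is an eigenvalue of $g$. As $\det g=1$ and $N$ has rank at most $2$, the element $g$ is unipotent. By Kolchin's theorem, $G$ is conjugate to a group of upper unitriangular matrices of size at most $2$, so it is abelian. The kernel of $\Gamma\to G$ lies in $T(K)$ and is abelian as well.
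\end{proof}

\begin{remark} In dimension $3$, by the first theorem of the introduction, a finitely generated torsion-free subgroup of $\Aut(T)$ which acts properly on $T^{\an}$ is virtually solvable or virtually free. Up to finite index, Theorem \ref{main} therefore realizes all such groups which are not virtually solvable. Taking products with projective spaces gives examples in every dimension $n\geqslant3$.
\end{remark}

\end{document}
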